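\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\cut}{\,|\,}

\title{Avoiding Large Squares by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of three theorems treated by Rampersad, Shallit, and Wang.
First, some infinite cubefree binary word has no square $yy$ with $|y|\geq 4$.
Second, some infinite binary word has no squares besides $0^2$, $1^2$, and
$(01)^2$. Finally, two infinite binary words without large squares can have a
perfect shuffle with arbitrarily large squares; here we improve the excluded
range from $|y|\geq 4$ to the optimal $|y|\geq 3$. The proofs need no computer,
and assume only Thue's theorem that an infinite squarefree ternary word exists.
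\end{abstract}

\section{Introduction}

A word such as {\tt hotshots}, which can be written $yy$ with $y$ nonempty, is a
{\it square} of {\it order} $|y|$. Likewise $yyy$ is a {\it cube}. Thue
\cite{Thue} showed that there is an infinite squarefree word on three letters. On
two letters, Entringer, Jackson, and Schatz \cite{EJS} showed that an infinite
word can avoid the squares of order $\geq 3$, but not those of order $\geq 2$.

Dekking \cite{Dekking} proved that cubes and squares of order $\geq 4$ can be
avoided together. Rampersad, Shallit, and Wang \cite{RSW} reproved this with two
morphisms. Their argument tests the images of $49$ and $41$ words of length $5$,
and keeps track of six forbidden subwords. Shallit \cite{Shallit} and Ochem
\cite{Ochem} obtained refinements for fractional powers by computer. We use one
morphism, and the search for squares reduces to two words, of lengths $16$ and
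$20$, and a list of five suffixes.

Fraenkel and Simpson \cite{FS} found an infinite binary word whose only squares
are $0^2$, $1^2$, and $(01)^2$. Other constructions appear in
\cite{RSW,Ochem,HN,BC,GS}. Harju and Nowotka \cite{HN} encode an arbitrary
squarefree ternary word by words of lengths $24$, $27$, and $30$. Badkobeh and
Crochemore \cite{BC} use a much smaller morphism, which depends on a particular
choice of squarefree word. Closest to our work is that of Gabric and Shallit
\cite{GS}: our words $g(0),g(1),g(2)$, of lengths $8$, $12$, and $16$, are the
images under their morphism $\eta$, complemented and cyclically shifted. They
verified one infinite word, $\eta({\bf vtm})$, with the theorem prover
{\tt Walnut}. We show, from the run lengths alone, that every squarefree input
works.

Prodinger and Urbanek \cite{PU} asked whether the perfect shuffle of two words
without large squares can contain arbitrarily large squares. The affirmative
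answer in \cite{RSW} uses four morphisms, an induction, a descent, and a table of
$48$ cases. We add two letters to the morphism $g$, and a stronger statement then
follows in a few lines.

The three proofs share one lemma, which applies to squares of any order. This is
what removes the usual exhaustive test of small squares. We also deduce lower
bounds on the numbers of finite words with the Dekking and Fraenkel--Simpson
properties. These bounds quote a computer-assisted count of squarefree words, and
are not used elsewhere. We do not revisit the numerical upper bounds of
\cite{RSW}.

\section{A cubefree word with only short squares}

We begin with the lemma that is used throughout. Write
$\Sigma_k=\{0,1,\ldots,k-1\}$, and let $f$ be a nonerasing morphism. The images
of letters are called {\it blocks}. A word $f(w)$ comes divided into blocks, one
for each letter of $w$. The ends of these blocks are the {\it boundaries}, and we
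indicate a boundary by a vertical bar. An occurrence of a square $yy$ in $f(w)$
is {\it aligned} if it has the form
$$ s\cut ts\cut t, \qquad y=st, $$
where $s$ or $t$ may be empty. That is, the two copies of $y$ have a boundary in
the same place.

Suppose one letter of each block is underlined. The {\it head} of the block is
the prefix ending with that letter, and its {\it tail} is the suffix beginning
with that letter. We call $f$ {\it separated} if, for $a\neq b$, the head of
$f(a)$ is not a prefix of the head of $f(b)$, and the tail of $f(a)$ is not a
suffix of the tail of $f(b)$. A head read just after a boundary then identifies
the next block, and a tail read just before a boundary identifies the previous
one. The following is a variant of a standard argument for squarefree morphisms;
compare \cite{BEM} and the exclusion of ``interchanges'' in \cite{RSW}.

\begin{lemma}\label{aligned}
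If $f$ is separated and $w$ is squarefree, then $f(w)$ has no aligned square.
\end{lemma}

\begin{proof}
Suppose $s\cut ts\cut t$ occurs. Write the middle part as $ts=f(uv)$, where the
blocks of $f(u)$ have their underlined letters in $t$, and those of $f(v)$ have
theirs in $s$. Then $t$ covers the heads of all the blocks of $f(u)$. Reading the
final $t$ from left to right, one block at a time, we see that $uv$ is followed
in $w$ by $u$. Likewise $s$ covers the tails of all the blocks of $f(v)$. Reading
the initial $s$ from right to left, we see that $uv$ is preceded by $v$. So $w$
contains the square $vuvu$, a contradiction.
\end{proof}

\begin{theorem}\label{dekking}
Define the morphism $h$ by
\begin{align*}
0 &\rightarrow 110101\underline{1}0010100\\
1 &\rightarrow 110110\underline{1}00101100100\\
2 &\rightarrow 110110\underline{0}10110100100.
\end{align*}
If $w$ is a finite or infinite squarefree word over $\Sigma_3$, then $h(w)$
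contains no cube and no square of order $\geq 4$.
\end{theorem}

\begin{proof}
We may take $w$ finite. The blocks have distinct prefixes of length $7$ and
distinct suffixes of length $7$, so $h$ is separated. There is also a symmetry:
reversing and complementing fixes $h(0)$ and exchanges $h(1)$ with $h(2)$.

The word $0011$ occurs wherever two blocks meet, as $00\cut 11$, and nowhere
else. Hence a subword of $h(w)$ that avoids $0011$ is a subword of some
$0h(a)1$.

\begin{lemma}\label{local}
No word $0h(a)1$ contains a cube or a square of order $\geq 4$.
\end{lemma}

\begin{proof}
By symmetry we may take $a\in\{0,1\}$. Neither word contains $000$ or $111$. Here
are their successive subwords of length $4$, read as binary numbers:
\begin{align*}
0h(0)1 &: \quad 6,\,13,\,10,\,5,\,11,\,6,\,12,\,9,\,2,\,5,\,10,\,4,\,9\\
0h(1)1 &: \quad 6,\,13,\,11,\,6,\,13,\,10,\,4,\,9,\,2,\,5,\,11,\,6,\,12,\,9,\,2,\,4,\,9.
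\end{align*}
No entry recurs two or four places later, which excludes $yyy$ with $|y|=2$ and
$yy$ with $|y|=4$. No consecutive pair recurs five places later, which excludes
$yy$ with $|y|=5$. No consecutive triple occurs twice in the same row, which
excludes $yyy$ with $|y|=3$ and $yy$ with $|y|\geq 6$.
\end{proof}

A cube $yyy$ with $|y|\leq 3$ avoids $0011$, since $0011$ has no period
$\leq 3$. Lemma~\ref{local} therefore rules it out. It remains to exclude a
square $yy$ with $|y|\geq 4$.

By Lemma~\ref{local}, such a square contains $0011$. But $y$ does not, or the
square would be aligned, contrary to Lemma~\ref{aligned}. So an occurrence of
$00\cut 11$ straddles the center of $yy$. By symmetry, we may assume its boundary
lies at the center or one letter to the right. Thus
$$ yy = eze\cut z, $$
where $e$ is empty or $0$, and $z$ begins with $11$. The word $ze$ begins with
$1$, avoids $0011$, and ends at a boundary, so it is a suffix of a block. It is a
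proper suffix, since otherwise $e\cut ze\cut z$ would be aligned. The proper
suffixes of blocks that begin with $11$ are
$$ 110010100,\quad 110100101100100,\quad 1100100,\quad
   110010110100100,\quad 110100100. $$
Hence $z$ begins with $1100$ or $110100$. But the last $z$ starts at a boundary,
and every block begins with $110101$ or $110110$. This is a contradiction.
\end{proof}

Taking $w$ to be Thue's word gives Dekking's theorem.

\begin{corollary}
Some infinite binary word is cubefree and has no square of order $\geq 4$.
\end{corollary}

Since $w$ is arbitrary, counts of squarefree words carry over, as in
\cite{Shallit}. We use Kolpakov's result \cite{Kolpakov} that the number $S_m$ of
squarefree ternary words of length $m$ satisfies $\lim S_m^{1/m}\geq 1.3$.

\begin{corollary}\label{count}
The number $G_n$ of cubefree binary words of length $n$ with no square of order
$\geq 4$ is at least $1.014^n$.
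\end{corollary}

\begin{proof}
Since $G_{m+n}\leq G_mG_n$, the limit $\gamma=\lim G_n^{1/n}$ exists and
$G_n\geq\gamma^n$. As $h$ is injective, $G_0+\cdots+G_{18m}\geq S_m$. Hence
$\gamma\geq 1.3^{1/18}>1.014$.
\end{proof}

\section{A short proof of Fraenkel--Simpson}

A {\it run} is a maximal stretch of equal letters. Consider the following
morphism $g$. The letters $3$ and $4$ are needed only in Section~\ref{pu}.
$$
\begin{array}{c|l|l}
a & g(a) & \text{run lengths}\\ \hline
0 & 0111\underline{0}001          & 1,3,3,1\\
1 & 01100\underline{0}111001      & 1,2,3,3,2,1\\
2 & 0110011100\underline{0}11001  & 1,2,2,3,3,2,2,1\\
3 & 011111000\underline{0}1111001 & 1,5,4,4,2,1\\
4 & 0111100\underline{0}11111001  & 1,4,3,5,2,1
\end{array}
$$
No head is a prefix of another, and the tails are $01^k001$ for $k=0,3,2,4,5$.
So $g$ is separated.

\begin{theorem}\label{fs}
If $w$ is a finite or infinite squarefree word over $\Sigma_5$, then $g(w)$ has
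no square of order $\geq 3$.
\end{theorem}

\begin{proof}
Blocks always meet as $001\cut 011$, and their only runs of length $1$ are their
first and last letters. So $010$ occurs only as $01\cut 0$, and $101$ only as
$1\cut 01$.

Suppose $yy$ occurs with $|y|\geq 3$. If a boundary lies strictly inside one copy
of $y$, then that copy contains $01\cut 0$ or $1\cut 01$. The other copy then has
a boundary in the same place, contrary to Lemma~\ref{aligned}. So no point
strictly inside $yy$ is a boundary, except possibly the center.

\medskip
Case 1: The center is a boundary. Then $y$ is a suffix of $g(a)$ and a prefix of
$g(b)$, where $a\neq b$. In particular $y$ begins with $011$. If $a=0$, this
forces $y=g(0)$, which is a prefix of no other block. If $a\neq 0$, the last
$011$ in $g(a)$ is the start of its tail, so $y$ contains that tail. But each of
these four tails occurs in its own block only.

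\medskip
Case 2: The square lies within a block. No run has length $\geq 6$, so $y$ has at
least two runs.

If $y$ has exactly two, of lengths $i$ and $j$, then the block has consecutive
run lengths $p,j,i,q$ with $p\geq i$ and $j\leq q$. Now compare each run length
in the table with the one two places to its right. In every row we find strict
increases followed by strict decreases. So $p\geq i$ implies $j>q$, a
contradiction.

If $y$ has three or more runs, then its second run gives two identical interior
runs of the block, starting $|y|$ positions apart. Only $g(2)$ has identical
interior runs, and they start $10$ positions apart. But then
$|yy|=20>|g(2)|$.
\end{proof}

\begin{corollary}
Some infinite binary word has no squares besides $0^2$, $1^2$, and $(01)^2$.
Indeed, $g(w)$ has this property for every squarefree $w$ over $\Sigma_3$.
\end{corollary}

\begin{proof}
By Theorem~\ref{fs}, only $0000$, $1111$, and $1010$ remain to be excluded. All
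runs now have length $\leq 3$, and $1\cut 01$ is always followed by $1$.
\end{proof}

The argument of Corollary~\ref{count}, with $16$ in place of $18$, shows that at
least $1.016^n$ binary words of length $n$ have this property.

\medskip
\noindent{\it Remark.} Our morphisms, unlike those of \cite{RSW}, are not
uniform, but they still yield automatic words. Let $\bf vtm$ be the squarefree
fixed point of $2\to 210$, $1\to 20$, $0\to 1$. By \cite[Theorem 3]{GS},
$f({\bf vtm})$ is $2$-automatic whenever $|f(0)|,|f(1)|,|f(2)|$ form an
arithmetic progression. This covers $g$. It also covers $h\circ\varphi$, with
lengths $82,100,118$, where $\varphi$ is Thue's squarefreeness-preserving
morphism $0\to 01201$, $1\to 020121$, $2\to 0212021$ \cite{Thue12}.

\section{The question of Prodinger and Urbanek}\label{pu}

The {\it perfect shuffle} of two words of the same length, finite or infinite, is
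$$ a_1a_2a_3\cdots \sha\, b_1b_2b_3\cdots = a_1b_1a_2b_2a_3b_3\cdots. $$

\begin{theorem}
There are infinite binary words $\bf x$ and $\bf y$, neither containing a square
of order $\geq 3$, such that ${\bf x}\sha{\bf y}$ is a concatenation of squares
whose orders tend to infinity.
\end{theorem}

\begin{proof}
If $u=a_0a_1\cdots a_k$ is one letter longer than $v=b_1\cdots b_k$, then
\begin{equation}\label{swap}
 uv\sha vu=(a_0b_1a_1\cdots b_ka_k)^2.
\end{equation}
For each $n\geq 1$, let $w_n$ be a squarefree word of length $n$ over $\Sigma_3$.
Put
$$ {\bf s}=\prod_{n\geq 1} 3w_n4w_n, \qquad {\bf t}=\prod_{n\geq 1} 4w_n3w_n. $$

Both words are squarefree. Indeed, suppose one contains $zz$, and count the
occurrences in $z$ of letters from $\{3,4\}$. If there are none, then $zz$ lies
in some $w_n$. If there is exactly one, then $3$ and $4$ fail to alternate. If
there are two or more, then $z$ contains some $3w_n4$ or $4w_n3$, and each of
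these occurs only once. All three cases are impossible.

By Theorem~\ref{fs}, the words ${\bf x}=g({\bf s})$ and ${\bf y}=g({\bf t})$ have
no square of order $\geq 3$. Let $u_n=g(3w_n)$ and $v_n=g(4w_n)$. Since
$|g(3)|=17$ and $|g(4)|=16$, we have $|u_n|=|v_n|+1$. Now
$$ {\bf x}\sha{\bf y}=\prod_{n\geq 1}\,(u_nv_n\sha v_nu_n), $$
and by \eqref{swap} the $n$th factor is a square of order $|u_nv_n|>n$.
\end{proof}

The bound $3$ cannot be lowered, because every infinite binary word contains a
square of order $\geq 2$ \cite{EJS}.

\end{document}
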